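# Exact statistics of the jump fields of an interface in a random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature response to a weak field of a (1+1) dimensional interface with quenched exponential disorder. The first change of the ground state is proved to be a jump between valleys without overlap, and the joint limit law of the successive jump fields and heights is obtained in closed form. In an $L\times L$ sample the typical first jump field is of order $L^{-5/3}(\ln L)^{-1/3}$. Its average is set by rare samples and is asymptotic to $(4^{1/3}/15)L^{-5/3}(\ln L)^{5/3}$, not to the pure power predicted earlier. We also find the gap distribution and the amplitude of the zero-field susceptibility. For most very tall samples the same law of jumps holds in every dimension.

*PACS: 75.50.Lk, 05.70.Np, 68.08.Bc, 02.50.-r*

A pinned interface does not follow an applied field smoothly. Domain walls in random magnets, flux lines in dirty superconductors and wetting layers settle in the valleys of a rugged energy landscape, and at low temperature they respond by exchanging one valley for another [1,2]. The response therefore measures how many states lie just above the ground state, and where they are. For a directed polymer of length $L$, with energy and roughness exponents $\theta=1/3$ and $\zeta=2/3$, such near-degeneracies are rare but dominate disorder averages [3].

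Seppälä and Alava [4] considered an interface in a sample of height $L_z$, pushed towards a wall by a uniform field. From scaling arguments and numerics they concluded that it first moves by a macroscopic jump, that the jump field averages to $\langle h_1\rangle\sim L^{-5/3}$ for $L_z=L$, and that the gap distribution is flat at zero. At a prescribed initial height they fitted the tail of $h_1$ by $\exp(-{\rm const}\cdot h_1^{1.3})$. Later work [5,6] treated the $N=L_z/L^\zeta$ valleys as independent, with an assumed energy tail $\exp(-|E|^\eta)$. It predicted a factor $(\ln N)^{-(\eta-1)/\eta}$ in the gap and in $h_1$ at prescribed height, and used $\eta=2$. The pure power was retained for an arbitrary initial height. The probability of a first jump with overlap was measured to decay as $L^{-0.23}$, against a guess of $1/N$ [6].

The closest rigorous results concern the landscape without a field. Chen and Pu [7] proved a Gumbel law, on the scale $(\ln N)^{-1/3}$, for the maximum of the Airy$_1$ process. This describes the valley depths when $L\to\infty$ is taken before $N\to\infty$. Ganguly and Hammond [8] bounded the near-degeneracies of a Brownian polymer with fixed ends. For a single particle in a parabolic well, jumps have long been computed from a Poisson process of valleys [9], a construction that we borrow.

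Here the field problem is solved for a lattice interface, with no scaling assumptions. We show that local excitations come too late to pre-empt the jumps between valleys, and we derive the statistics of these jumps. The average and typical jump fields turn out to differ by a factor of order $(\ln N)^2$, so that their logarithmic corrections have opposite signs.

The sites $(x,z)\in\mathbb Z^2$ with $x+z$ even carry independent exponential weights $\omega$ of mean one. A path $\gamma$ is a sequence of sites $(x,z(x))$, $x=1,\dots,L$, with $|z(x+1)-z(x)|=1$. Its ends are free, and walls confine it to $0\le z\le L_z$. With $\bar z$ its mean height, the Hamiltonian is

$$\mathcal H=-G(\gamma)+hL\bar z,\qquad G(\gamma)=\sum_x[\omega(x,z(x))-2].\tag{1}$$

We call $G$ the *gain*, also when the sum runs over a segment only. This is exponential last passage percolation [10], a model with disorder of random bond type. As $h$ increases from zero the ground state runs through paths $\gamma_0,\gamma_1,\dots$ and changes at fields $h_1<h_2<\dots$. Every change counts, even at a single site. We write $y_n=\bar z_n/L_z$ and $M=G(\gamma_0)$.

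Let $L\to\infty$ with $L_z=L^{a+o(1)}$ for a fixed $a>2/3$. Put $N=L_z/L^{2/3}$, $\Lambda=\ln N$ and

$$E_*=\Big(\frac{9L\Lambda^2}{2}\Big)^{1/3},\qquad \delta=\frac{2E_*}{3\Lambda}=\Big(\frac{4L}{3\Lambda}\Big)^{1/3},\qquad h_*=\frac{\delta}{LL_z}.\tag{2}$$

The sign $\simeq$ means that the ratio tends to one, and $C,c$ are positive constants. We prove four statements.

**(i)** The probability that $\gamma_0$ and $\gamma_1$ share a site is at most $C(\ln L)^{17}/N$.

**(ii)** For fixed $0<\kappa<1$ and $h=L^{-4/3}N^{-\kappa}$,

$$P(h_1>h)\simeq(1-\kappa^{2/3})\frac{E_*}{hLL_z}.\tag{3}$$

The average over the samples with $\bar z_0>z_c=L^{2/3}\ln^4L$ is

$$\langle h_1\rangle\simeq\tfrac35\Lambda^2h_*.\tag{4}$$

These samples have probability tending to one. Some cutoff is unavoidable, since $h_1=\infty$ when $\gamma_0$ is the lowest path.

**(iii)** Put $t_j=h_j/h_*$ and $t_0=0$. For each $n\ge1$ the vector $(y_0,t_1,y_1,\dots,t_n,y_n)$ converges in law. On $1>y_0>\dots>y_n>0$, $0<t_1<\dots<t_n$, the limit has the density

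$$\frac{n!}{Z^{n+1}}\prod_{j=1}^n(y_{j-1}-y_j)\,e^{\psi(y_j)},\qquad Z=\int_0^1e^{\psi(y)}dy,\tag{5}$$

where $\psi(y)=\sum_{j=1}^n(t_j-t_{j-1})(y_{j-1}-y)_+$. In particular, in the limit,

$$P(t_1>t\mid y_0=y)=\frac{t}{e^{ty}-1+t(1-y)}.\tag{6}$$

If $y_0$ is restricted to a fixed window away from zero, the mean of $t_1$ converges as well.

**(iv)** The gap between $\gamma_0$ and the best path disjoint from it, divided by $\delta$, converges in law to a unit exponential. If $a>7/9$, the susceptibility, with $h\to0$ taken *before* $L\to\infty$, is

$$\chi=-\frac1{L_z}\frac{\partial\langle\bar z\rangle}{\partial h}\Big|_{h=0^+}\simeq\frac1{12h_*}.\tag{7}$$

For $L_z=L$ one has $h_*=4^{1/3}L^{-5/3}(\ln L)^{-1/3}$, and Eq. (4) is the law quoted in the abstract. The distribution (6) has the density $y^2/2$ at zero and the tail $te^{-ty}$. Thus in this model the tail exponent is 1 instead of 1.3, and the overlap exponent is at least $1/3$.

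The proofs use exact solvability only through known one-point estimates. Let the sites $p,q$ be the ends of a segment covering $\ell$ columns, with height difference $k$. Let $T$ be the largest gain of such a segment, ignoring the walls, and put $f(\ell,k)=\ell-\sqrt{\ell^2-k^2}$. Then $k^2/2\ell\le f\le k^2/\ell$. For $|k|\le0.99\ell$ and $s\ge1$ one has [11]

$$P(T+f>s\ell^{1/3})\le Ce^{-cs},\qquad P(T+f<-s\ell^{1/3})\le Ce^{-cs^3}.\tag{8}$$

For $k=0$ and $1\ll s\le\ell^{1/10}$ one has [12]

$$-\ln P(T>s\ell^{1/3})\simeq\frac{\sqrt2}{3}s^{3/2},\qquad-\ln P(T<-s\ell^{1/3})\simeq\frac{s^3}{96}.\tag{9}$$

The first relation in (9) also holds when $q$ is optimized over its column. Lengths and heights are rounded to the parity that the lattice requires.

We also need three classical inequalities. By Harris [13], events preserved under lowering the weights ("decreasing" events) are positively correlated. By Prékopa [14], if a set of pairs $(\omega,\epsilon)$ is convex, the probability of its section at $\epsilon$ is log-concave in $\epsilon$. By Ehrhard [15], if $X$ is a convex function of independent Gaussians, then $\Phi^{-1}(P(X\le E))$ is concave in $E$, where $\Phi$ is the normal distribution function.

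We begin with the roughness. Put $\Theta=\ln^2L$, and call a quantity *negligible* if it vanishes faster than every power of $L$. Let $\mathcal G$ be the event that, for all $p,q$ in the columns $1,\dots,L$ within distance $L$ of the sample,

$$T\le\Theta\ell^{1/3}-\frac{k^2}{3\ell},\qquad\text{and}\qquad|T+f|\le\Theta\ell^{1/3}\ \text{ if }|k|\le\ell/2.\tag{10}$$

By (8) and a union bound, $\mathcal G$ fails with negligible probability. (For $|k|>0.99\ell$, first append $\lceil\ell/50\rceil$ steps in the opposite direction. This costs at most $0.06\ell$, and the longer segment obeys (8) with $f\ge0.44\ell$.)

The *span* of a segment is its greatest height minus its least. Cutting at these two points, we see from the first bound in (10) that

$$\text{gain}\le3\Theta\ell^{1/3}-(\text{span})^2/3\ell.\tag{11}$$

Hence on $\mathcal G$ any path with gain at least $-2\Theta L^{1/3}$ has span less than $W=4L^{2/3}\ln L$. Let $b$ be an even integer close to $L^{2/3}\ln^2L$. Every strip of height $b$ in the sample contains such a path, namely the best one with its ends on the axis of the strip. In particular $\gamma_0$ has span less than $W$.

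If a strip of height $r$ is one of $m$ disjoint translates in the sample, then by symmetry

$$P(\gamma_0\subset\text{strip},\ M>E)\le P(M>E)/m.\tag{12}$$

Here $1/m\le Cr/L_z$, and $1/m\simeq r/L_z$ for $1\ll r\ll L_z$. Call a path *detached* if its distance from both walls exceeds $W$. By (12), $\gamma_0$ is detached except with probability $CW/L_z$.

Two bounds control the near-degeneracies. The first is a form of the isolation lemma [16]. Let $\tau$ be the largest common amount by which the $L$ weights on $\gamma_0$ can be lowered while they stay nonnegative and $\gamma_0$ stays optimal. The exponential density factorizes. So $\tau$ is independent of $\gamma_0$ and of the lowered sample, and

$$P(\tau\le\epsilon)=1-e^{-L\epsilon}\le L\epsilon.\tag{13}$$

A path that differs from $\gamma_0$ at $\ell$ sites has gain at most $M-\tau\ell$.

For the second bound, fix a path $\gamma$ and its weights $\omega_\gamma$. Let $Q$ be the unconditioned law of the other weights. For any family of competing paths, let $g$ be $G(\gamma)$ minus their best gain. Then for $0<\epsilon\le\Delta$,

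$$P(g\le\epsilon\mid\gamma_0=\gamma,\omega_\gamma)\le\min\Big\{Q(g\le\epsilon),\ \frac\epsilon\Delta\ln\frac1{Q(g>\Delta)}\Big\}.\tag{14}$$

Indeed, put $\phi(\epsilon)=Q(\gamma_0=\gamma,\,g>\epsilon)$. Both events are decreasing, so $\phi(\epsilon)\ge\phi(0)Q(g>\epsilon)$. This is the first bound in (14). The conditions defining $\phi$ are linear inequalities in $(\omega,\epsilon)$, so $\phi$ is log-concave. Therefore $\phi(\epsilon)/\phi(0)\ge[\phi(\Delta)/\phi(0)]^{\epsilon/\Delta}\ge Q(g>\Delta)^{\epsilon/\Delta}$, which gives the second.

Consider now the local excitations. A *bubble* is a path that differs from $\gamma_0$ exactly on one interval of $\ell<L$ columns. Its cost is its loss of gain, and its area $S$ is the sum of the absolute height differences. Call it *active* at $h$ if its cost is at most $hS$. Energy differences add over the intervals of disagreement. So if a path overlapping $\gamma_0$ beats it at a field in $[0,h]$, some bubble is active at $h$. We claim that for every detached $\gamma$ and $h\le L^{-4/3}$,

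$$P(\mathcal G,\ \text{some bubble is active at }h\mid\gamma_0=\gamma)\le C\Theta^7L^{4/3}h.\tag{15}$$

Up to logarithms, this is the scale suggested by the droplet argument of Ref. [4].

The first step is to show that, on $\mathcal G$, every segment of a detached $\gamma_0$ with $\ell\ge\ell_0=\lceil\Theta^2L^{1/3}\rceil$ obeys

$$\text{gain}\ge-C\Theta\ell^{1/3},\qquad\text{span}\le C\Theta^{1/2}\ell^{2/3}.\tag{16}$$

Each segment attains $T$. Otherwise substitution would give a better path of span less than $W$, which would lie in the sample. Applying (10) to the segment and to the two remaining pieces of $\gamma_0$ gives $k^2\le15\Theta L^{1/3}\ell$. Thus $|k|\le\ell/2$, and for $\ell\ge L/3$ also $|k|\le C\Theta^{1/2}\ell^{2/3}$.

A shorter segment has a neighbor of equal length, with height difference $k'$. Apply the second bound in (10) to both and to their union. Since gains add and $\partial_k^2f\ge1/\ell$, we get $(k-k')^2/\ell\le C\Theta\ell^{1/3}$. So doubling the segment changes its slope by at most $C\Theta^{1/2}\ell^{-1/3}$. Summing over successive doublings gives $|k|\le C\Theta^{1/2}\ell^{2/3}$ for all $\ell\ge\ell_0$. Now (10) and (11) give (16), which is a property of $\gamma_0$ and its own weights only.

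The second step is a lower bound on the probability of an unfavorable box. Take a box of $\lambda$ columns, $\ell_0\le\lambda\le L$, and half-height $\Theta\lambda^{2/3}$. Then

$$P(\text{every left-to-right crossing has gain}\le-\Theta^3\lambda^{1/3})\ge e^{-C\Theta^9}.\tag{17}$$

To see this, step back from the box as in Ref. [17]. Place $p$ and $q$ on its axis, $\epsilon_0\lambda$ columns outside either end, with $\epsilon_0\le1$. By (9), the event $T(p,q)<-3\Theta^3\lambda^{1/3}$ has probability at least $e^{-C\Theta^9}$, where $C$ does not depend on $\epsilon_0$. By (8), the best connections from $p$ and $q$ to the sites bordering the respective ends of the box all have gain above $-\Theta^3\lambda^{1/3}$, except with probability $CLe^{-c\Theta^9/\epsilon_0}$. For a small fixed $\epsilon_0$ this is much less than $e^{-C\Theta^9}$. Concatenation then gives (17).

We can now prove (15). A bubble with $\ell<2\ell_0$ has $S\le2\ell^2$, so it is active only if $\tau\le4h\ell_0$. By (13) this has probability at most $C\Theta^2L^{4/3}h$.

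Group the other bubbles by $2\lambda\le\ell<4\lambda$, with $\lambda=2^j\ell_0$. If the new segment of a bubble has span $k$, its distance from $\gamma_0$ is at most $k+C\Theta^{1/2}\ell^{2/3}$. If it is active, then (11), (16) and $h\ell\le\ell^{-1/3}$ give

$$k^2/3\ell\le C\Theta\ell^{1/3}+k\ell^{-1/3}.$$

Hence $k\le C\Theta^{1/2}\ell^{2/3}$. An active bubble therefore stays within $\frac12\Theta\lambda^{2/3}$ of $\gamma_0$, and its cost is at most $\epsilon=2h\Theta\lambda^{5/3}$.

Apply (14), for $(\gamma,\omega_\gamma)$ obeying (16), to all bubbles of this length and within this distance. Divide the columns into groups of $\lambda$, and center a box on $\gamma$ in each group. The new segment of every such bubble crosses a box. It avoids $\gamma$, so in estimating its gain we may give the sites of $\gamma$ fresh weights. By Harris, all the boxes are unfavorable and the first bound in (10) holds with probability at least $\frac12e^{-C\Theta^9L/\lambda}$. On that event each new segment has gain at most $-\Theta^3\lambda^{1/3}+C\Theta\lambda^{1/3}$, so by (16) each cost exceeds $\Delta=\frac12\Theta^3\lambda^{1/3}$. Equation (14) gives the probability $C\Theta^7L\lambda^{1/3}h$. The sum over $\lambda$ proves (15).

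Next we need the valley depths. Let $F_r(E)$ be the probability that no path in a strip of height $r$ has gain above $E$, and put $\mu(E)=(L_z/b)[1-F_b(E)]$. For $E=\sigma E_*$, locally uniformly in $\sigma>0$, we show that

$$\mu=N^{1-\sigma^{3/2}+o(1)},\qquad-\frac{\mu'}{\mu}\simeq\frac{\sqrt\sigma}{\delta},\qquad-\ln F_r\simeq\frac r{L_z}\mu\quad(b\ll r\le L_z).\tag{18}$$

The first relation says $1-F_b=N^{-\sigma^{3/2}+o(1)}$. The lower bound follows from (9) for paths with their ends on the axis, since $\frac{\sqrt2}3(E_*/L^{1/3})^{3/2}=\Lambda$, and (11) keeps such a path in the strip. For the upper bound, divide the starting points into $O(\Theta)$ windows of height $L^{2/3}$. Place a point $\epsilon L$ columns to the left of a window. By (8) and independence, with conditional probability at least $1/2$ it can be joined to the best path from that window at a loss of at most $C_\epsilon L^{1/3}$. Now use the point-to-column form of (9), and let $\epsilon\to0$.

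For the second relation, write each weight as half the sum of two squared Gaussians, as in Ref. [18]. The best gain is convex in these variables, so $U(E)=\Phi^{-1}(F_b(E))$ is concave. The first relation gives $U(\sigma E_*)/\sqrt{2\Lambda}\to\sigma^{3/4}$. Convergence of concave functions to a smooth limit implies convergence of their derivatives. Thus $-\mu'/\mu\simeq UU'\simeq3\Lambda\sqrt\sigma/2E_*$, as claimed.

For the third relation, disjoint strips give $F_r\le F_b^{\lfloor r/b\rfloor}$. Conversely, cover the strip by $(1+o(1))r/b$ strips of height $b$ that overlap by more than $W$. When the first bound in (10) holds, each path of positive gain lies in one of them. Harris' inequality gives $F_r\ge(1-\text{negligible})F_b^{(1+o(1))r/b}$. This completes (18).

Define $E_c$ by $\mu(E_c)=1$, so that $E_c\simeq E_*$. Then (18) gives, for fixed $0<u\le1$,

$$\mu(E_c+s\delta)\to e^{-s},\qquad F_{uL_z}(E_c+s\delta)\to\exp(-ue^{-s}).\tag{19}$$

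It also locates the best gain $M_r$ below the height $r=L^{2/3}N^{\kappa+o(1)}$, for $0<\kappa\le1$:

$$(\kappa^{2/3}-\epsilon)E_*\le M_r\le(\kappa^{2/3}+\epsilon)E_*.\tag{20}$$

The left inequality fails with negligible probability, and the right one with probability at most $N^{-c(\epsilon)}$.

We turn to the first jump field. Suppose that $\mathcal G$ holds and $\bar z_0>z_c$. Comparison of $\gamma_0$ with the best path below the height $b$ gives

$$h_1\le\frac{2(M-M_b)}{L\bar z_0}\le\frac{6\Theta L^{-2/3}}{\bar z_0}<L^{-4/3}.\tag{21}$$

By (12), the average of $1/\bar z_0$ over $\bar z_0>z_c$ is at most $C\ln L/L_z$. Inserting $h=6\Theta L^{-2/3}/\bar z_0$ in (15) therefore gives an overlap probability of at most $C\Theta^8\ln L/N$. The samples with $\bar z_0\le z_c$, or with $\gamma_0$ not detached, add at most $Cz_c/L_z$. This proves (i).

To prove (3), put $R=E_*/(hL)=L^{2/3}N^{\kappa+o(1)}$. If $h_1>h$, then $\gamma_0$ beats the best path below $\epsilon R$ at the field $h$. By (20), apart from a negligible event, $\gamma_0$ then lies below

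$$(M/E_*-\kappa^{2/3}+3\epsilon)R.$$

Use (12) separately for $M\le(1+\epsilon)E_*$ and for $(1+\epsilon)E_*<M\le\Theta L^{1/3}$. The first case contributes at most $(1-\kappa^{2/3}+5\epsilon)R/L_z$, and the second at most $C\Theta N^{-c(\epsilon)}R/L_z$. This is the upper bound.

For the lower bound put $\rho=(1-\kappa^{2/3}-2\epsilon)R$. Write the best gain above $\rho$ as $E_c+s\delta$. It is independent of $M_\rho$, and $s$ has a standard Gumbel limit, for which $\langle e^{-s}\rangle=1$. By (18), (19) and Fatou's lemma, $M_\rho$ exceeds it with probability at least $(1-o(1))\rho/L_z$. By (12), the events that $\gamma_0$ crosses the level $\rho$, or that $\bar z_0\le z_c$, have probability $o(\rho/L_z)$. So $\gamma_0$ is detached and lies below $\rho$ with probability at least $(1-o(1))\rho/L_z$.

Given such a $\gamma_0$, the probability in (15) is at most $C\Theta^7N^{-\kappa}\to0$. A disjoint path cannot cross $\gamma_0$, so it can win only if it lies below $\gamma_0$. It must then have gain at least $M-hL\rho$, which is at least $(\kappa^{2/3}+\epsilon)E_*$ apart from a negligible event. By (20) and the first bound in (14), the conditional probability of such a path tends to zero. This proves (3).

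For the average we need a uniform bound as well. By (8), $M_b\ge-E_*$ except with negligible probability. Then (21) shows that $h_1>h$ and $\bar z_0>z_c$ confine $\gamma_0$ below $4(M+E_*)/(hL)$. Splitting at $M=2E_*$ in (12), we get

$$P(h_1>h,\ \bar z_0>z_c)\le\frac{CE_*}{hLL_z}\qquad(h\le L^{-4/3}).$$

By (21), larger values of $h_1$ occur only when $\mathcal G$ fails. In that case comparison with the lowest path bounds $h_1$ by the largest weight, so the contribution to the mean is negligible. The range $h<L^{-4/3}/N$ contributes at most $L^{-2/3}/L_z\ll\Lambda^2h_*$. In the remaining range $|dh|=h\Lambda\,d\kappa$, and dominated convergence gives

$$\langle h_1\rangle\simeq\frac{\Lambda E_*}{LL_z}\int_0^1(1-\kappa^{2/3})\,d\kappa=\frac25\frac{\Lambda E_*}{LL_z}=\frac35\Lambda^2h_*.$$

This proves (ii). A ground state near the wall is rare, but it has few valleys below it and gains little field energy by moving. As a result the mean receives contributions from all scales of $\bar z_0$ between $L^{2/3}$ and $L_z$.

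Consider next the whole sequence of jumps. Cut the sample into $m$ equal horizontal cells, and let $\gamma^{(j)}$ be the zero-field ground state of cell $j$. The variables $s^{(j)}=[G(\gamma^{(j)})-E_c]/\delta$ are independent. By (19) their distribution functions tend to $\exp(-e^{-s}/m)$.

Fix $K$, and call a path *deep* if its gain is at least $E_c-2K\delta$. If $M\ge E_c-K\delta$, only deep paths can be ground states for $h\le Kh_*$. A deep path other than the $\gamma^{(j)}$ could appear in three ways.

- It crosses a cell boundary. On $\mathcal G$ it then lies in one of $m$ strips of height $b$. The probability of this tends to zero as $L\to\infty$.
- It lies in cell $j$, overlaps $\gamma^{(j)}$ and beats it. By (12) and (15), applied in that cell, the probability tends to zero, since $\Theta^7L^{4/3}h_*\to0$.
- It lies in cell $j$ and is disjoint from $\gamma^{(j)}$, which is then deep too. By (19) and the first bound in (14), the total probability is at most $m(e^{2K}/m)^2+o(1)$.

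Outside these events the ground state at $h=th_*$, $t\le K$, is the $\gamma^{(j)}$ that maximizes $s^{(j)}-ty^{(j)}$. Let $L\to\infty$ and then $m\to\infty$. The deep points $(y^{(j)},s^{(j)})$ converge to a Poisson process with intensity $e^{-s}dy\,ds$ on $[0,1]\times[-2K,\infty)$. This has finitely many points, almost surely in general position, so the jump fields and heights converge too. Finally let $K\to\infty$. The same argument identifies the gap in (iv) with the spacing of the two largest values of $s$, which is a unit exponential.

The points $(y_j,s_j)$, $0\le j\le n$, are the successive maximizers exactly when $s_j=s_0-\psi(y_j)$ and no point lies above the curve $s_0-\psi(y)$. The probability of this void is $\exp(-e^{-s_0}Z)$. Changing variables from $s_1,\dots,s_n$ to $t_1,\dots,t_n$ gives the Jacobian $\prod_j(y_{j-1}-y_j)$. The remaining integral is

$$\int e^{-(n+1)s_0}\exp(-e^{-s_0}Z)\,ds_0=n!/Z^{n+1}.$$

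This proves (5). Integrating the case $n=1$ over $y_1$ gives $-\partial(1/Z)/\partial t_1$, and hence (6).

On $y_0\ge u>0$ we have $t_1\le2(M-M_{uL_z/2})/(u\delta)$. The variable $(M-E_c)_+/\delta$ has a bounded second moment. This follows from (18) up to $M=2E_*$, and from (20) and (8) beyond. The same holds for $(E_c-M_{uL_z/2})_+/\delta$, because $F_r$ is log-concave and obeys (19). So $t_1$ is uniformly integrable there, and (iii) is proved.

The susceptibility needs more than the limit law, because $h\to0$ is taken first. Let $\gamma'$ be the second best path at zero field, with scaled height $y'$. For an event $A$ define the density of degeneracies

$$\nu(A)=\lim_{\epsilon\to0}\epsilon^{-1}P\big(A,\ M-G(\gamma')\le\epsilon\big).$$

At fixed $L$, three paths have gains within $\epsilon$ of each other with probability $O(\epsilon^2)$. For a specified pair $(\gamma_0,\gamma')$ the limit is therefore a one-sided derivative of a log-concave function, and it exists. For other events we use only bounds on the upper limit. The jump occurs when $hLL_z(y_0-y')$ exceeds the gap, so

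$$\chi=LL_z\int(y_0-y')_+^2\,d\nu.\tag{22}$$

We may assume $\mathcal G$ and $M\ge E_*/2$ in (22). Indeed, a gap below $\epsilon$ forces $\tau\le\epsilon$. Varying $\tau$ in $[0,1/L]$ changes gains by at most 1, and $\tau$ is independent of the lowered sample. So the $\nu$-mass of the excluded event is at most $2L$ times its probability with all thresholds tightened by 1. This is negligible.

Overlapping pairs have $|y_0-y'|\le2W/L_z$. For detached $\gamma_0$, the probability of such a jump per unit field is at most $C\Theta^7L^{4/3}$, by (15). For the other $\gamma_0$, which have probability $CW/L_z$, a jump needs $\tau\le2hW$. The overlapping pairs thus contribute at most

$$\frac{CW}{L_z}\Big(\Theta^7L^{4/3}+\frac{LW^2}{L_z}\Big)$$

to $\chi$. This is $o(1/h_*)$ when $a>7/9$.

For disjoint pairs use (14) with $\Delta=\delta$ and $Q(g>\delta)\ge F_{L_z}(M-\delta)$. The variable $\xi=-\ln F_{L_z}(M)$ is a unit exponential. By (18) and monotonicity, $-\ln F_{L_z}(M-\delta)\le C(1+\xi)$ for $M\ge E_*/2$. So the disjoint pairs have total $\nu$-mass at most $C/\delta$. Those with $M<E_c-K\delta$ have $\xi>e^K/2$, and their mass, multiplied by $\delta$, tends to zero as $K\to\infty$.

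Fix $0<u<v<1$. Let $X,X',X''$ be the best gains of the paths of span less than $W$ with $y>v$, with $y<u$, and with $u\le y\le v$, respectively. Up to the errors already discarded, $\nu(y_0>v,\,y'<u)$ is computed from the event

$$0\le X-X'\le\epsilon,\qquad X''<X,\qquad X\ge E_c-K\delta.$$

By comparison with strips, the three gains have the limit laws (19), with the fractions $1-v$, $u$ and $v-u$. Their distribution functions are log-concave. Hence the scaled densities converge too, and the densities are at most $C_K/\delta$ above $E_c-(K+1)\delta$.

Remove from $X''$ the paths whose mean height is within $3W$ of either dividing level. This makes the three gains independent. It changes the event only if a removed path has gain above $E_c-K\delta$, which has probability $o(1)$. The variable $X$ is independent of $X'$ together with the paths removed at the lower level. Its density bound shows that these paths change $\nu$ by $o(1/\delta)$. For the upper level, exchange $X$ and $X'$. Letting $L\to\infty$ and then $K\to\infty$, we obtain

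$$\delta\,\nu(y_0>v,\,y'<u)\to u(1-v)\int e^{-2s}\exp(-e^{-s})\,ds=u(1-v).$$

Now $(y_0-y')_+^2$ is twice the area of the set $y'<u<v<y_0$. Dominated convergence in (22) gives

$$h_*\chi\to2\iint_{u<v}u(1-v)\,du\,dv=\frac1{12},$$

which completes (iv).

The law (5) is not special to the solvable case. Consider surfaces over $\{1,\dots,L\}^D$, on the sites of even coordinate sum, with neighboring heights differing by one. Keep the exponential weights, and use the field term $hL^D\bar z$. Let $\ln L\ll\Lambda_0\le L$. Then, after a vanishing fraction of the interval $\Lambda_0\le\ln L_z\le2\Lambda_0$ is discarded, Eq. (5) holds with $h_*=\delta/(L^DL_z)$ for a suitable $\delta(L,L_z)$.

To prove this, note that all spans are less than $W=DL$, and take $b=2L^2$. Put $V=-\ln(1-F_b)$, so that $V'\simeq\sqrt{2V}\,U'$, with $U$ concave as before. Adding a constant to all the weights in the strip shows that $V'\le b$. Gains lie between $-2L^D$ and $L^D$ times the largest weight. Hence, for $\Lambda_0/2\le V\le3\Lambda_0$, the function $U$ increases by one within a range $CL^D\Lambda_0$ of $E$, and concavity gives $U'\ge L^{-C}$.

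The monotone function $\ln U'$ therefore varies by only $O(\ln L)=o(\Lambda_0)$ over this range of $V$. If $K_L\to\infty$ slowly enough, it varies by $o(1)$ on $[V-K_L,V+K_L]$ for all but a vanishing fraction of the values $V$. When $V=\ln(L_z/b)$ is such a value, the covering argument gives (19) with $\delta=1/V'\le L^C$. An overlapping surface can win at $h\le Kh_*$ only if $\tau\le2KWh_*$, where $\tau$ now has rate $L^D$. This has probability at most $2KW\delta/L_z\to0$. The derivation of (5) is otherwise unchanged.

To summarize, in a (1+1) dimensional lattice model we have proved the level-crossing picture of Ref. [4] and found the jump statistics, the gap law and the susceptibility with their amplitudes. The disorder average of the first jump field exceeds its typical value by a factor of order $(\ln N)^2$. The expected approach to these limits is only logarithmic, so we attempt no quantitative comparison with existing simulations. We have not treated other disorder distributions, such as the uniform bonds of Ref. [4]. In (2+1) dimensions our result covers only very tall samples, and the isotropic case and its exponent remain open.

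**References**

[1] G. Blatter *et al.*, Rev. Mod. Phys. **66**, 1125 (1994).

[2] T. Halpin-Healy and Y.-C. Zhang, Phys. Rep. **254**, 215 (1995); R. Lipowsky and M. E. Fisher, Phys. Rev. Lett. **56**, 472 (1986).

[3] M. Mézard, J. Phys. France **51**, 1831 (1990); T. Hwa and D. S. Fisher, Phys. Rev. B **49**, 3136 (1994).

[4] E. T. Seppälä and M. J. Alava, Phys. Rev. Lett. **84**, 3982 (2000), cond-mat/0003067.

[5] E. T. Seppälä, M. J. Alava, and P. M. Duxbury, *Extremal statistics in the energetics of domain walls*, cond-mat/0102318.

[6] E. T. Seppälä and M. J. Alava, *Energy landscapes, lowest gaps, and susceptibility of elastic manifolds at zero temperature*, cond-mat/0104538.

[7] L. Chen and F. Pu, *Gumbel fluctuations of the maximum of the Airy$_1$ process*, arXiv:2611.23658. They note that the limit also follows from persistence estimates of Ferrari and Liu.

[8] S. Ganguly and A. Hammond, *The geometry of near ground states in Gaussian polymer models*, arXiv:2010.05836.

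[9] S. Kida, J. Fluid Mech. **93**, 337 (1979); J.-P. Bouchaud and M. Mézard, J. Phys. A **30**, 7997 (1997); P. Le Doussal, arXiv:0809.1192, Appendix J.

[10] K. Johansson, Commun. Math. Phys. **209**, 437 (2000).

[11] M. Ledoux and B. Rider, Electron. J. Probab. **15**, 1319 (2010). For the last passage form see R. Basu, S. Ganguly, and L. Zhang, arXiv:1912.04891, Theorem 4.1.

[12] J. Baslingker, R. Basu, S. Bhattacharjee, and M. Krishnapur, *Optimal tail estimates in β-ensembles and applications to last passage percolation*, arXiv:2405.12215, Theorem 1.6. Their variables are $n=(\ell-1)/2$ and $t\simeq s/2$.

[13] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[14] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[15] A. Ehrhard, Math. Scand. **53**, 281 (1983).

[16] K. Mulmuley, U. V. Vazirani, and V. V. Vazirani, Combinatorica **7**, 105 (1987).

[17] R. Basu, V. Sidoravicius, and A. Sly, *Last passage percolation with a defect line and the solution of the slow bond problem*, arXiv:1408.3464.

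[18] G. Paouris and P. Valettas, *A Gaussian small deviation inequality for convex functions*, arXiv:1611.01723.
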